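\documentclass[3p]{elsarticle}
\usepackage{amsmath,amsfonts,amssymb}

\def\Real{\mathbb{R}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\ga{\mathfrak{a}}
\def\gk{\mathfrak{k}}
\def\gso{\mathfrak{so}}
\def\ghol{\mathfrak{hol}}
\def\Hol{{\rm Hol}}
\def\GL{{\rm GL}}
\def\Id{{\rm Id}}
\def\p{\partial}
\def\pf{\noindent{\it Proof.\ }}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{Berwald manifolds of indefinite signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Szab\'o's metrizability theorem to Finsler metrics of any signature by studying their holonomy groups. A Berwald metric that is smooth off the zero section, or smooth up to the light cone of a spacetime, is either quadratic or has relatively compact holonomy. Among simply connected spacetimes with strongly convex light cones and no smoothness on the cone, the only non-metrizable Berwald connections are those of Bogoslovsky metrics.
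\end{abstract}

\end{frontmatter}

\section{Introduction}

Berwald manifolds are the Finsler manifolds whose geodesics come from a linear connection. Let $M$ be a connected manifold of dimension $n\geq2$. A {\it pseudo-Finsler metric} on $M$ is a smooth function $L$ on $TM\setminus0$, positively homogeneous of degree two, whose fiberwise Hessian
$$g_y=\frac12\frac{\p^2L}{\p y^i\p y^j}\,dx^idx^j$$
is nondegenerate. It has signature $(r,s)$ if $g_y$ has $r$ negative and $s$ positive directions. It is {\it quadratic} if $g_y$ is constant on each tangent space, that is, if it is a pseudo-Riemannian metric. It is a {\it Berwald metric} if it is preserved by the parallel transport of a torsion-free linear connection $\nabla$.

Z.I.~Szab\'o \cite{Szabo} proved that the connection of a positive definite Berwald metric is the Levi-Civita connection of a Riemannian metric. Such a metric is obtained by averaging. This fails in the indefinite case, because the indicatrix is not compact and an average of indefinite forms may degenerate. A.~Fuster, S.~Heefer, C.~Pfeifer and N.~Voicu \cite{FHPV} found non-metrizable Berwald spacetimes for which $L$ is smooth only on a part of $TM\setminus0$. When $L$ is smooth on all of $TM\setminus0$, they proved that the Ricci tensor of $\nabla$ is symmetric, which is a necessary condition for metrizability. Whether Szab\'o's theorem holds in this case is recorded as an open problem, for the Lorentzian signature, in \cite{COO,BEOR}. Metrizability has been decided for special families, namely $m$-Kropina metrics \cite{HPVF,Heefer} and ${\rm SO}(3)$-invariant metrics \cite{VE}.

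We solve this problem in all dimensions and signatures.

\begin{Th}\label{Th1}
Let $L$ be a Berwald metric of signature $(r,s)$ on $M$. Then either $L$ is quadratic, or $\nabla$ is the Levi-Civita connection of a Riemannian metric.

If $M$ is simply connected, then in both cases $\nabla$ is the Levi-Civita connection of a metric of signature $(r,s)$. For $r,s\geq1$, the connections of non-quadratic Berwald metrics of signature $(r,s)$ on such $M$ are exactly the Levi-Civita connections of the Riemannian metrics with a parallel orthogonal splitting of $TM$ into subbundles of ranks $r$ and $s$.
\end{Th}

In relativity $L$ is often given only on the causal vectors. By a {\it Finsler spacetime} we mean the following data: an open set $\Omega\subset TM\setminus0$ whose fibers $\Omega_m$ are non-empty convex cones, and a continuous function $L$ on the closure of $\Omega$, positively homogeneous of degree two. We require that $L$ be smooth and negative on $\Omega$, that it vanish on each {\it light cone} $\p\Omega_m$, and that $g_y$ have signature $(1,n-1)$ on $\Omega$. It is a {\it Berwald spacetime} if $\Omega$ and $L$ are preserved by a torsion-free linear connection $\nabla$.

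The spacetime is {\it regular} if $L$ extends smoothly, with nondegenerate Hessian, across the light cones away from the zero section. Up to sign, this is the definition of \cite{JS}. For a pseudo-Finsler metric of signature $(1,n-1)$, the components of $\{L<0\}$ in a tangent space are convex \cite{Beem,Min}. Hence the time-oriented metrics considered in \cite{COO,BEOR} restrict to regular spacetimes.

\begin{Th}\label{Th2}
The connection of a regular Berwald spacetime is the Levi-Civita connection of a Lorentzian metric. If $L$ is not quadratic, then there is a parallel vector field $T$ with values in $\Omega$, and $g_T$ is such a metric. In this case, locally,
$$g_T=-dt^2+h,\qquad T=\p_t,$$
where $h$ is a Riemannian metric, and neither $h$ nor $L$ depends on $t$. Conversely, the Levi-Civita connection of any Lorentzian metric with a parallel timelike vector field is the connection of a non-quadratic regular Berwald spacetime.
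\end{Th}

Our last theorem shows what happens without regularity. We call the light cones {\it strongly convex} if $\overline{\Omega}_m$ is the cone over a compact convex body in an affine hyperplane, and the boundary of this body is of class $C^2$ with definite second fundamental form. Recall that a {\it Walker metric} \cite{Walker} is a Lorentzian metric
\begin{equation}\label{Walker}
\bar g=2dvdu+h_{ij}dx^idx^j+2A_idx^idu+H(du)^2,\qquad \p_vh_{ij}=\p_vA_i=0 .
\end{equation}
On one of its timelike cones, a number $b$ defines the {\it Bogoslovsky metric} \cite{Bog}
\begin{equation}\label{Bog}
L_b(y)=-\bigl(-\bar g(y,y)\bigr)^{1-b}\,|du(y)|^{2b}.
\end{equation}

\begin{Th}\label{Th3}
Let $(M,L)$ be a simply connected Berwald spacetime of dimension $n\geq3$ with strongly convex light cones. If the Ricci tensor of $\nabla$ is symmetric, then $\nabla$ is the Levi-Civita connection of a Lorentzian metric. Otherwise there is a constant $b$, $0<|b|<1$, such that $\nabla$ is locally the connection of a Bogoslovsky metric \eqref{Bog}:
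\begin{equation}\label{conn}
\nabla_XY=\nabla^{\bar g}_XY+\omega(X)Y+\omega(Y)X-\bar g(X,Y)\omega^\sharp,\qquad
\omega=\frac{b\,\p_vH}{2(1+b)}\,du .
\end{equation}

Suppose in addition that the holonomy group preserves no decomposition of the tangent space into a direct sum of two proper subspaces. Then one of the following holds:
\begin{itemize}
\item[\rm(a)] $L$ is quadratic;
\item[\rm(b)] locally $L(y)=\bar g(y,y)f\bigl(du(y)^2/\bar g(y,y)\bigr)$ for a function $f$ of one variable and a Walker metric with $\p_vH=0$;
\item[\rm(c)] locally $L$ is a Bogoslovsky metric \eqref{Bog} with $0<|b|<1$.
\end{itemize}
\end{Th}

It is known that the metrics \eqref{Bog} are of Berwald type, see \cite{FPP,HPVF}, and the explicit counterexample of \cite{FHPV} has this form. Theorem \ref{Th3} says that there are no other non-metrizable connections in the class considered. For this class it also confirms the hypothesis of \cite{HPVF} that symmetry of the Ricci tensor suffices for metrizability.

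The method is the one by which D.V.~Alekseevsky and A.S.~Galaev \cite{AG} classified the Lorentzian manifolds with $\nabla^2R=0$. They note that the holonomy must preserve the nonzero tensor $\nabla R$. They use the Bianchi identity and the list of holonomy algebras to see which holonomy can do so, and then they integrate the remaining case in Walker coordinates. Here the holonomy preserves the Cartan tensor, a nonzero tensor field on the tangent space, and its total symmetry takes the place of the Bianchi identity. This forces compactness (Section \ref{secHol}). The signature is then recovered from the list of Riemannian holonomy groups, which Szab\'o also used in the definite case. For Theorem \ref{Th3}, a result of E.~Soci\'e-M\'ethou \cite{SM} reduces the problem to subalgebras of the Lorentz algebra, and we go on as in \cite{AG} (Section \ref{secNon}).

\section{Holonomy groups of Berwald manifolds}\label{secFacts}

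In coordinates, $\nabla$ preserves $L$ if and only if $L_{x^i}=\Gamma^k_{ij}y^jL_{y^k}$. Differentiating this in $y^l$ and contracting with $y^i$ gives
$$y^iL_{x^iy^l}-L_{x^l}=2g_{lk}\Gamma^k_{ij}y^iy^j .$$
Thus the geodesics of $\nabla$ in the domain of $L$ are the extremals of $L$, and $L$ determines $\nabla$. Conversely, it is standard that a spray quadratic in $y$ defines a connection preserving $L$, so our definition is the usual one.

Fix $m\in M$ and put $V=T_mM$. Let $D=V\setminus0$ for a pseudo-Finsler metric and $D=\Omega_m$ for a spacetime. The holonomy group $\Hol$ of $\nabla$ lies in the closed subgroup
$$G=\{a\in\GL(V)\,|\,aD=D,\ L\circ a=L\}.$$
Differentiating $L\circ a=L$ twice, we get
\begin{equation}\label{equiv}
g_{ay}(aX,aY)=g_y(X,Y),\qquad a\in G,\ y\in D.
\end{equation}
Every $\Hol$-invariant object on $V$ extends to a parallel object on $M$. Since $\nabla$ has no torsion, a nondegenerate $\Hol$-invariant symmetric form gives a metric whose Levi-Civita connection is $\nabla$. If $M$ is simply connected, then $\Hol$ is connected. We will use four known results.

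\medskip
\noindent{\bf (A)} {\it Riemannian holonomy} (de Rham, Berger, Simons; see \cite[Ch.~10]{Besse} and \cite{Simons}). For a simply connected Riemannian manifold there are decompositions
$$V=V_0\oplus V_1\oplus\cdots\oplus V_k,\qquad \Hol=K_1\times\cdots\times K_k,$$
the first one orthogonal. The group $K_i$ acts irreducibly on $V_i$, where $\dim V_i\geq2$, and trivially on the other summands. Either $K_i$ is transitive on the unit sphere of $V_i$, or it is the connected isotropy group of an irreducible symmetric space of rank at least two.

\medskip
\noindent{\bf (B)} {\it Isotropy representations} \cite{Helg}. Let $K\subset{\rm SO}(V)$ be an isotropy group as in (A), with Lie algebra $\gk$ and Cartan subspace $\ga\subset V$. The restricted root system is irreducible, and its Weyl group is induced by elements of $K$. Each orbit meets each closed Weyl chamber. A vector $y\in\ga$ lies in an open chamber if and only if its orbit has maximal dimension, and then $\gk y=\ga^\perp$. By irreducibility, two nonzero vectors of the same closed chamber have positive scalar product.

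\medskip
\noindent{\bf (C)} {\it Subalgebras of the Lorentz algebra.} Let $Q$ be a Lorentzian form on $V$, $\dim V\geq3$. The only irreducible subalgebra of $\gso(V)$ is $\gso(V)$ itself \cite{DSO}. Any other subalgebra that preserves no proper nondegenerate subspace preserves a null line $\Real p$. Write $(X\wedge Y)Z=Q(X,Z)Y-Q(Y,Z)X$. By \cite{BBI}, there is a null vector $q$ with $Q(p,q)=1$ such that, with $E=\{p,q\}^\perp$, the subalgebra is one of
$$\begin{array}{llll}
\text{(I)}&\Real p\wedge q+\h+p\wedge E,&\text{(II)}&\h+p\wedge E,\\[2pt]
\text{(III)}&\{\varphi(A)p\wedge q+A\,|\,A\in\h\}+p\wedge E,\quad&\text{(IV)}&\{A+p\wedge\psi(A)\,|\,A\in\h\}+p\wedge E_1 .
\end{array}$$
Here $\h\subset\gso(E)$ is a subalgebra and $\varphi:\h\to\Real$ is a nonzero linear map. For type IV, $E=E_1\oplus E_2$ is an orthogonal sum, $\h\subset\gso(E_1)$, and $\psi:\h\to E_2$ is linear and surjective. The vector $p$ is annihilated exactly for the types II and IV.

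\medskip
\noindent{\bf (D)} {\it Convex domains} \cite{SM}. Consider a bounded convex domain whose boundary is of class $C^2$ with definite second fundamental form. If it is not an ellipsoid, then its group of projective automorphisms is compact.

\section{The holonomy group of a non-quadratic Berwald manifold}\label{secHol}

Theorems \ref{Th1} and \ref{Th2} both rest on the next result.

\begin{Th}\label{ThHol}
Let $L$ be a pseudo-Finsler metric or a regular Finsler spacetime, and suppose that $L$ is not quadratic on $D$. Then the group $G$ is compact. In particular, a non-quadratic Berwald metric or regular Berwald spacetime has relatively compact holonomy.
\end{Th}

Regularity enters through one fact: the map $y\mapsto g_y$, which is homogeneous of degree zero, is continuous on $\overline D\setminus0$.

\subsection{The Cartan tensor and a reduction lemma}

The Cartan tensor is the totally symmetric trilinear form
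$$C_y(X,Y,Z)=\frac12\frac{d}{dt}\Big|_{t=0}g_{y+tZ}(X,Y),\qquad y\in D.$$
Define a subspace of $V$ and a closed subgroup of $\GL(V)$ by
\begin{align*}
N&=\{X\in V\,|\,C_y(X,\cdot,\cdot)=0\text{ for all }y\in D\},\\
J&=\{a\in\GL(V)\,|\,g_y(a\,\cdot,a\,\cdot)=g_y\text{ for all }y\in D\}.
\end{align*}
The following is a group version of the classical braid lemma.

\begin{Lem}\label{LemBraid}
If $a\in J$, then $aN\subset N$ and $(a-a^{-1})V\subset N$.
\end{Lem}

\pf Differentiating the equation $g_y(aX,Y)=g_y(X,a^{-1}Y)$ in $y$, we obtain
$$C_y(aX,Y,Z)=C_y(X,a^{-1}Y,Z).$$
This gives $aN\subset N$. Since $C_y$ is symmetric, the same rule applies to any two arguments. Using it three times, we get
$$C_y(aX,Y,Z)=C_y(X,a^{-1}Y,Z)=C_y(X,Y,aZ)=C_y(a^{-1}X,Y,Z).$$
Hence $aX-a^{-1}X\in N$. \qed

\subsection{The nullity of the Cartan tensor}

\begin{Lem}\label{LemNull}
Let $L$ be as in Theorem \ref{ThHol}, and let $y_0\in D$. If $D=V\setminus0$, then $N=0$. If $D=\Omega_m$, then $g_{y_0}$ is positive definite on $N$.
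\end{Lem}

\pf Let $X\in N$, $X\neq0$. Then $g_y$ is constant along the segments in $D$ parallel to $X$. If $X\in\overline D$ and the ray $y+tX$, $t\geq0$, lies in $D$, it follows that
\begin{equation}\label{limit}
g_y=g_{y+tX}=g_{X+y/t}\longrightarrow g_X\qquad(t\to\infty).
\end{equation}
For $D=V\setminus0$ this applies to all $y\notin\Real X$. Thus $g_y$ is constant and $L$ is quadratic, a contradiction.

Let $D=\Omega_m$ and suppose that $g_{y_0}(X,X)\leq0$. We have $g_{y_0}(y_0,y_0)=L(y_0)<0$. A timelike vector is not orthogonal to a nonzero causal vector, so after changing the sign of $X$ we may assume $g_{y_0}(y_0,X)<0$. As long as the ray $y_0+tX$, $t\geq0$, stays in $D$, we have
$$L(y_0+tX)=L(y_0)+2t\,g_{y_0}(y_0,X)+t^2g_{y_0}(X,X)\leq L(y_0)<0 .$$
Since $L=0$ on $\p D$, the ray never leaves $D$. Hence $X\in\overline D$. By convexity, $y+tX\in D$ for all $y\in D$ and $t\geq0$. Now \eqref{limit} shows again that $L$ is quadratic. \qed

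\subsection{Proof of Theorem \ref{ThHol}}

We show first that $J$ is compact. Let $N^\perp$ be the $g_{y_0}$-orthogonal complement of $N$. By Lemma \ref{LemNull}, $V=N\oplus N^\perp$. By Lemma \ref{LemBraid}, the group $J$ preserves both summands, and it acts on $N$ by isometries of a positive definite form. For $a\in J$ the same lemma gives
$$(a-a^{-1})N^\perp\subset N\cap N^\perp=0 .$$
So $J$ acts on $N^\perp$ by involutions. A linear group of involutions is abelian and simultaneously diagonalizable, hence finite. Thus $J$ is compact.

Let $W\subset S^2V^*$ be the span of the forms $g_y$, $y\in D$. These forms make up a bounded set, which is $G$-invariant by \eqref{equiv}. Therefore $G$ acts on $W$ through a bounded group, and it preserves some Euclidean scalar product on $W$. Let $\hat G\subset\GL(V)$ consist of all elements that preserve $W$ and this scalar product. It is a real algebraic group containing $G$, and the kernel of the natural homomorphism
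$$\rho:\hat G\to{\rm O}(W)$$
is $J$. The image of $\rho$ is semialgebraic, so it contains a non-empty open subset of its closure. Being a subgroup, it is then open in its closure, and hence closed. Consequently $\hat G/J\simeq\rho(\hat G)$ is compact. Since $J$ is compact, so are $\hat G$ and its closed subgroup $G$. \qed

\subsection{Invariant forms of the same signature}

In this subsection $D=V\setminus0$, and $\langle\cdot,\cdot\rangle$ is a Euclidean scalar product on $V$.

\begin{Lem}\label{LemIrr}
Let $\dim V\geq2$, and let $K\subset{\rm SO}(V)$ be transitive on the unit sphere or be an isotropy group as in {\rm(B)}. Let $L$ be a $K$-invariant smooth function on $V\setminus0$, positively homogeneous of degree two, with nondegenerate Hessian. Then the Hessian is definite.
\end{Lem}

\pf In the transitive case $L$ is a multiple of $\langle y,y\rangle$. In the other case consider the map $\ell=\frac12{\rm grad}\,L$. It is $K$-equivariant, and its differential $d\ell_y$ is the invertible operator representing $g_y$. By homogeneity,
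$$\ell(y)=d\ell_y(y)\neq0,\qquad L(y)=\langle\ell(y),y\rangle .$$

Let $P\subset\ga$ be an open chamber and $y\in P$. The gradient is orthogonal to $\gk y=\ga^\perp$, so $\ell(y)\in\ga$. The operator $d\ell_y$ maps $\gk y$ isomorphically onto $\gk\,\ell(y)$, so $\ell(y)$ lies in an open chamber. As $P$ is connected, $\ell$ maps $P$ into a single chamber $P'$, and $\overline P\setminus0$ into $\overline{P'}$.

Let $e_1,\dots,e_l$ span the edges of $\overline P$. The stabilizer of $e_i$ in the Weyl group fixes exactly the line $\Real e_i$. Hence $\ell(e_i)=c_ie_i$ with $c_i\neq0$. The vectors $e_i$ lie in $\overline P$ and the vectors $c_ie_i$ lie in $\overline{P'}$, so (B) gives
$$\langle e_i,e_j\rangle>0,\qquad c_ic_j\langle e_i,e_j\rangle>0 .$$
Replacing $L$ by $-L$ if necessary, we may assume that all $c_i$ are positive. Then $\overline{P'}$ contains all the $e_i$, and so $P'=P$. By (B), $L(y)=\langle\ell(y),y\rangle>0$ on $\overline P\setminus0$, and therefore on $V\setminus0$.

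Let $c>0$ be the minimum of $L$ on the unit sphere, attained at $y_0$. The nonnegative function $L(y)-c\langle y,y\rangle$ vanishes at $y_0$, so $g_{y_0}\geq c\langle\cdot,\cdot\rangle$. The signature of $g_y$ is constant on the connected set $V\setminus0$, which completes the proof. \qed

\begin{Prop}\label{PropSign}
Let $L$ be a Berwald metric on a simply connected manifold, and suppose that $\nabla$ is the Levi-Civita connection of a Riemannian metric. Then $\Hol$ preserves a nondegenerate symmetric form with the same signature as $L$.
\end{Prop}

\pf Consider the decompositions (A). If $V_0\neq0$, take a nonzero $y\in V_0$. By \eqref{equiv}, the form $g_y$ is $\Hol$-invariant.

Let $V_0=0$. Put $V'=V_2\oplus\cdots\oplus V_k$ and $K'=K_2\times\cdots\times K_k$; these may be trivial. For a nonzero $y\in V_1$ the form $g_y$ is $K'$-invariant. The group $K'$ fixes $V_1$ pointwise and fixes no nonzero linear form on $V'$. Hence $g_y(V_1,V')=0$.

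It follows that the restriction of $L$ to $V_1$ has nondegenerate Hessian. By Lemma \ref{LemIrr}, this Hessian is definite; let $\epsilon=\pm1$ be its sign. Fix a nonzero $y\in V_1$. The form
$$\epsilon\langle\cdot,\cdot\rangle|_{V_1}\oplus g_y|_{V'}$$
is invariant under $K_1\times K'$ and has the signature of $g_y$. \qed

\section{Berwald spacetimes with non-compact holonomy}\label{secNon}

In this section $(M,L)$ is a simply connected Berwald spacetime of dimension $n\geq3$ with strongly convex light cones. It need not be regular.

\subsection{The holonomy algebra}

\begin{Lem}\label{LemCone}
Either $G$ is compact, or $\Omega_m$ is a timelike cone of a Lorentzian form $Q$.
\end{Lem}

\pf The group of linear automorphisms of $\Omega_m$ is $\Real_+\times G_1$, where $G_1$ consists of the elements with determinant $\pm1$. If the base of the cone is not an ellipsoid, then $G_1$ is compact by (D). Averaging an orbit, we find a vector $e\in\Omega_m$ fixed by $G_1$. If $ta\in G$ with $t>0$ and $a\in G_1$, then $L(e)=L(tae)=t^2L(e)$, so $t=1$. Thus $G\subset G_1$. \qed

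\medskip
For the rest of the section suppose that $\Omega_m$ is a timelike cone of $Q$. The group $G$ preserves the null cone of $Q$, so the holonomy algebra $\ghol$ lies in $\gso(V)\oplus\Real\,\Id$. Denote by $\g$ its projection to $\gso(V)$.

For $B\in\gso(V)$ let $\mu(B)\geq0$ be the largest real part of an eigenvalue of $B$. The generalized eigenspaces for the eigenvalues with positive real part span a totally isotropic subspace, which has dimension at most one. So if $\mu(B)>0$, then $\mu(B)$ is a simple eigenvalue with a null eigenvector, and the other eigenvalues have nonpositive real parts. Note also that $\mu(-B)=\mu(B)$.

\begin{Lem}\label{LemAlg}
Either $\ghol=\g$, or $\g$ preserves a null line $\Real p$ and
\begin{equation}\label{hol}
\ghol=\{B+b\lambda(B)\Id\,|\,B\in\g\},
\end{equation}
where $Bp=\lambda(B)p$, $\lambda\neq0$, and $b$ is a constant with $0<|b|<1$.
\end{Lem}

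\pf Let $A=B+c\,\Id\in\ghol$ with $c\neq0$. We claim that $|c|<\mu(B)$. Otherwise, changing the sign of $A$ if necessary, we have $c\leq-\mu(B)$. Take $y\in\Omega_m$. As $t\to+\infty$, the vector $e^{tA}y$ tends to zero if $c<-\mu(B)$, and to a null vector if $c=-\mu(B)$. In both cases $L(e^{tA}y)\to0$. This contradicts $L(e^{tA}y)=L(y)<0$ and proves the claim.

In particular $\Id\notin\ghol$, so $\ghol=\{B+\chi(B)\Id\,|\,B\in\g\}$ for a linear function $\chi$ on $\g$. This function vanishes on $[\g,\g]$, and by the claim it vanishes at every $B$ with $\mu(B)=0$.

Suppose that $\g$ preserves no null line. Then all its invariant subspaces are nondegenerate. Hence $V=U\oplus U^\perp$, where $U$ is an irreducible invariant subspace containing a timelike vector. If $\dim U=1$, then $\mu=0$ on $\g$, and $\chi=0$. The case $\dim U=2$ is excluded, since $\gso(1,1)$ preserves null lines. If $\dim U\geq3$, then by (C) the algebra $\g$ projects onto $\gso(U)$, and so does $[\g,\g]$. Any $B\in\g$ is then the sum of an element of $[\g,\g]$ and an element $B'\in\g$ that annihilates $U$. Since $\mu(B')=0$, we get $\chi=0$ again.

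Thus, if $\chi\neq0$, then $\g$ preserves a null line $\Real p$. The eigenvalues of $B\in\g$ are $\pm\lambda(B)$ and those of a skew-symmetric operator on the Euclidean space $p^\perp/\Real p$. Hence $\mu(B)=|\lambda(B)|$. Therefore $\chi$ vanishes on $\ker\lambda$, that is, $\chi=b\lambda$. The claim gives $|b|<1$. \qed

\subsection{Invariant functions}

When $\g$ preserves a null line $\Real p$, put $\beta=Q(p,\cdot)$. This form has no zeros on $\Omega_m$. In the case \eqref{hol}, for $A=B+b\lambda(B)\Id$ we have
$$Q(Ay,y)=b\lambda(B)Q(y,y),\qquad\beta(Ay)=(b-1)\lambda(B)\beta(y).$$
Consequently the function
\begin{equation}\label{Lb}
L_b(y)=-\bigl(-Q(y,y)\bigr)^{1-b}|\beta(y)|^{2b}
\end{equation}
is $\Hol$-invariant: the derivative of $\log|L_b|$ along $Ay$ is $\bigl(2b(1-b)+2b(b-1)\bigr)\lambda(B)=0$.

\begin{Lem}\label{LemOrb}
Suppose that $\g$ preserves no proper nondegenerate subspace. Let $F$ be a smooth function on $\Omega_m$, homogeneous of degree zero and invariant under $\Hol$. If $\g=\gso(V)$, or if $\g$ is of type I or III, then $F$ is constant. If $\g$ is of type II or IV, then $F$ is a function of $\beta(y)^2/Q(y,y)$.
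\end{Lem}

\pf Since $F$ has degree zero, it is annihilated by $\g$. We regard it as a function on the hyperboloid $\{y\in\Omega_m\,|\,Q(y,y)=-1\}$. The case $\g=\gso(V)$ is clear.

In the other cases the level sets of $\beta$ on the hyperboloid are horospheres, and they are connected. The tangent space of the horosphere through $y$ is $p^\perp\cap y^\perp$, which projects isomorphically onto $p^\perp/\Real p\simeq E$. For $A\in\gso(E)$ and $X\in E$ we have
$$(A+p\wedge X)y\equiv Ay+\beta(y)X\pmod{\Real p}.$$
For the types I--III, the algebra $\g$ contains $p\wedge E$, and the resulting vectors span $E$. For type IV they also span $E$, because $p\wedge E_1\subset\g$, $Ay\in E_1$ for $A\in\h$, and $\psi$ is onto $E_2$. So $F$ is constant on each horosphere.

For the types I and III there is $B\in\g$ with $\lambda(B)\neq0$. Then $\beta(By)=-\lambda(B)\beta(y)\neq0$, so $By$ is transverse to the horosphere, and $dF=0$. \qed

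\subsection{Adapted coordinates and the connection}

We need the following form of Walker's theorem \cite{Walker}.

\begin{Lem}\label{LemWalker}
Let $\bar g$ be a Lorentzian metric, and let $u$ be a function such that $du$ is null, nowhere zero, and satisfies $\nabla^{\bar g}du=\kappa\,du\otimes du$. Then locally $u$ is one of the coordinates in which $\bar g$ has the form \eqref{Walker}, and $\kappa=\frac12\p_vH$.
\end{Lem}

\pf The field ${\rm grad}\,u$ is tangent to the level sets of $u$. Choose coordinates $v,x^1,\dots,x^{n-2},u$ with $\p_v={\rm grad}\,u$. Then $\bar g(\p_v,\cdot)=du$, so $\bar g$ is given by the expression in \eqref{Walker}, with coefficients that may depend on $v$. The Lie derivative of $\bar g$ along ${\rm grad}\,u$ is $2\nabla^{\bar g}du$. Hence $\p_vh_{ij}=\p_vA_i=0$ and $\p_vH=2\kappa$. \qed

\begin{Prop}\label{PropConn}
If $\ghol$ is given by \eqref{hol}, then the parallel extension of the function \eqref{Lb} is locally a Bogoslovsky metric \eqref{Bog}, and $\nabla$ is given by \eqref{conn}.
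\end{Prop}

\pf The holonomy group preserves the conformal class of $Q$, the line $\Real\beta\subset V^*$ and the function $L_b$. Extend these objects by parallel transport.

A local nonvanishing section $\beta$ of the parallel line bundle satisfies $\nabla\beta=\theta\otimes\beta$ for a one-form $\theta$. As $\nabla$ has no torsion, $d\beta=\theta\wedge\beta$. By the Frobenius theorem we may therefore choose the section to be $du$. Then $\nabla du=\theta\otimes du$ is symmetric, so $\theta$ is a multiple of $du$.

Since $b\neq1$, there is a unique metric $\bar g$ in the parallel conformal class for which $L_b$ is given by \eqref{Bog}. Write $\nabla\bar g=-2\omega\otimes\bar g$. For a torsion-free connection this is equivalent to the first formula in \eqref{conn}. The function $L_b$ is parallel, which means that
$$-(1-b)\,\omega+b\,\theta=0 .$$
Thus $\omega$ is a multiple of the null form $du$, and $du(\omega^\sharp)=0$. The first formula in \eqref{conn} now gives
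$$\nabla^{\bar g}du=\nabla du+\omega\otimes du+du\otimes\omega=(\theta+2\omega)\otimes du=\frac{1+b}{b}\,\omega\otimes du .$$
By Lemma \ref{LemWalker}, $\bar g$ is a Walker metric and $\frac{1+b}{b}\,\omega=\frac12\p_vH\,du$. \qed

\medskip
Read backwards, this computation shows that \eqref{conn} preserves \eqref{Bog} for every Walker metric. For $0<|b|<1$ the function \eqref{Bog} also satisfies our definition of a spacetime. Indeed, in suitable linear coordinates on a tangent space,
$$L_b=-(2st-|z|^2)^{1-b}t^{2b},\qquad s,t>0,\quad 2st>|z|^2 .$$
This function tends to zero on the light cone; for $b<0$ use the bound $|L_b|\leq(2st-|z|^2)^{1+b}(2s)^{-2b}$. It is invariant under $\exp(p\wedge E)$, so its Hessian need only be checked at $z=0$. There the Hessian is block diagonal. The $z$-block is positive definite, and the determinant of the $(s,t)$-block is a positive multiple of $b^2-1<0$. Finally, $d\omega\neq0$ whenever $d(\p_vH)\wedge du\neq0$, and then the Ricci tensor of \eqref{conn} is not symmetric. So every value of $b$ in Theorem \ref{Th3} occurs.

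\section{Proofs of Theorems \ref{Th1}--\ref{Th3}}

\subsection{Proof of Theorem \ref{Th1}}

If $L$ is quadratic on one tangent space, then by parallel transport it is a pseudo-Riemannian metric, and $\nabla$ is its Levi-Civita connection. Otherwise $G$ is compact by Theorem \ref{ThHol}. Then $\Hol$ preserves a Euclidean scalar product, and $\nabla$ is the Levi-Civita connection of a Riemannian metric.

If in addition $M$ is simply connected, Proposition \ref{PropSign} gives a parallel metric of signature $(r,s)$. Its negative and positive eigenspaces with respect to the Riemannian metric form a parallel orthogonal splitting of ranks $r$ and $s$.

Conversely, given such a splitting with $r,s\geq1$, write $y=y_-+y_+$ and put
\begin{equation}\label{ex}
L(y)=-|y_-|^2+|y_+|^2+\varepsilon\,\frac{|y_-|^2|y_+|^2}{|y_-|^2+|y_+|^2}.
\end{equation}
This function is parallel and smooth on $TM\setminus0$. For small $\varepsilon\neq0$ its Hessian has signature $(r,s)$. The last term is nonzero, is even in $y_+$, and vanishes on both subbundles, so it is not a quadratic form. \qed

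\subsection{Proof of Theorem \ref{Th2}}

The quadratic case is clear. Otherwise $G$ is compact by Theorem \ref{ThHol}. The average of a $G$-orbit in the open convex cone $\Omega_m$ is a $G$-invariant vector $e\in\Omega_m$, which we normalize by $L(e)=-1$. By \eqref{equiv}, the Lorentzian form $g_e$ is $G$-invariant.

So $e$ extends to a parallel vector field $T$, and $g_T$ is a parallel Lorentzian metric with $g_T(T,T)=-1$. A unit timelike parallel field gives the local splitting $g_T=-dt^2+h$. The differential of the flow of $T$ is the parallel transport along its trajectories, so this flow preserves $L$.

For the converse, let $\bar g$ be a Lorentzian metric with a unit timelike parallel field $T$. Apply \eqref{ex} to the Riemannian metric $\bar g+2\bar g(T,\cdot)^2$ and the splitting $\Real T\oplus T^\perp$. For small $\varepsilon$, the component of $\{L<0\}$ containing $T$ is a circular cone around $T$. The restriction of $L$ to it is a regular Berwald spacetime. It is not quadratic, because $L$ is analytic and non-quadratic on each $T_mM\setminus0$. \qed

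\subsection{Proof of Theorem \ref{Th3}}

Suppose that $G$ is compact. As in the previous proof, $G$ fixes a vector $e\in\Omega_m$ and the Lorentzian form $g_e$. Then $\nabla$ is the Levi-Civita connection of a Lorentzian metric, and $\Hol$ preserves the decomposition $V=\Real e\oplus e^\perp$. So the theorem holds in this case. By Lemma \ref{LemCone}, we may now assume that $\Omega_m$ is a timelike cone of $Q$.

By the first Bianchi identity, the Ricci tensor of $\nabla$ is symmetric if and only if all curvature operators $R(X,Y)$ are traceless. By the Ambrose--Singer theorem, this holds if and only if $\ghol$ consists of traceless operators, that is, $\ghol=\g$. In this case $Q$ extends to a parallel Lorentzian metric $\bar g$. Otherwise Lemma \ref{LemAlg} and Proposition \ref{PropConn} give \eqref{conn}. This proves the first part.

Under the additional assumption, $\g$ preserves no proper nondegenerate subspace. Suppose that $\ghol=\g$, and apply Lemma \ref{LemOrb} to $F(y)=L(y)/Q(y,y)$. If $\g=\gso(V)$, or if $\g$ is of type I or III, we obtain (a). If $\g$ is of type II or IV, then $\beta$ extends to a parallel null one-form $du$. Lemma \ref{LemWalker} with $\kappa=0$ then gives (b).

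Suppose finally that $\ghol$ is given by \eqref{hol}. Since $\lambda\neq0$, the algebra $\g$ is of type I or III. By Lemma \ref{LemOrb}, the invariant function $L/L_b$ is constant. After rescaling $Q$ we have $L=L_b$, and Proposition \ref{PropConn} gives (c). \qed

\subsection{Consequences and a remark}

\begin{Cor}
Let $(M,L)$ be a non-quadratic regular Berwald spacetime.
\begin{itemize}
\item[\rm(i)] If $M$ is compact, then $\nabla$ is geodesically complete.
\item[\rm(ii)] If $n\leq4$ and $\nabla$ is Ricci-flat, then $\nabla$ is flat.
\item[\rm(iii)] If $M$ is simply connected and the geodesics with velocity in $\Omega$ are complete, then $(M,g_T)$ is globally a product $(\Real\times M',-dt^2+h)$ with $(M',h)$ complete, and $L$ does not depend on $t$.
\end{itemize}
\end{Cor}

\pf The connection $\nabla$ is the Levi-Civita connection of the Riemannian metric $g_T+2g_T(T,\cdot)^2$, which gives (i). In (ii), the local factor $h$ is Ricci-flat of dimension at most three, hence flat.

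In (iii), the flow $\phi$ of $T$ is complete. For $X\in T_mM$ choose $c$ with $X+cT\in\Omega_m$, and let $\gamma$ be the geodesic with this initial velocity. By the local splitting, $\tau\mapsto\phi_{-c\tau}(\gamma(\tau))$ is a geodesic. It is defined on $\Real$ and has initial velocity $X$. So the Riemannian metric is complete, and the de Rham theorem applies. \qed

\medskip
The assertion about the signature in Theorem \ref{Th1} can fail if $M$ is not simply connected. Following \cite{Beem}, consider a Lorentzian function with more than two timelike cones, for instance $L=\varrho^2\cos3\vartheta$ in polar coordinates on $\Real^2$. Here
$$\det g_y=-\tfrac72\cos^23\vartheta-\tfrac94\sin^23\vartheta<0 .$$
This function defines a flat Berwald metric on the quotient of $\Real^2\setminus0$ by a rotation of order three. The holonomy group is $\mathbb Z_3$. It preserves a Euclidean form, as Theorem \ref{Th1} requires, but no Lorentzian form. By Theorem \ref{Th2}, there is no such example among time-oriented Lorentzian metrics. For other indefinite metrics on non-simply connected manifolds of dimension $n\geq3$, we have proved that $\nabla$ is metrizable, but we do not decide whether the metric can always be chosen with the signature of $L$.

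\begin{thebibliography}{99}

\bibitem{AG} D.V.~Alekseevsky, A.S.~Galaev, Two-symmetric Lorentzian manifolds, J. Geom. Phys. 61 (2011), 2331--2340.

\bibitem{Beem} J.K.~Beem, Indefinite Finsler spaces and timelike spaces, Canad. J. Math. 22 (1970), 1035--1039.

\bibitem{BEOR} T.~Beran, D.~Er\"os, S.~Ohta, F.~Rott, Concavity of spacetimes, arXiv:2509.26196.

\bibitem{BBI} L.~B\'erard-Bergery, A.~Ikemakhen, On the holonomy of Lorentzian manifolds, Proc. Sympos. Pure Math. 54, Part 2 (1993), 27--40.

\bibitem{Besse} A.L.~Besse, Einstein manifolds, Springer, 1987.

\bibitem{Bog} G.Yu.~Bogoslovsky, A special-relativistic theory of the locally anisotropic space-time, Nuovo Cimento B 40 (1977), 99--115.

\bibitem{COO} E.~Caponio, A.~Ohanyan, S.~Ohta, Splitting theorems for weighted Finsler spacetimes via the $p$-d'Alembertian: beyond the Berwald case, arXiv:2412.20783.

\bibitem{DSO} A.J.~Di Scala, C.~Olmos, The geometry of homogeneous submanifolds of hyperbolic space, Math. Z. 237 (2001), 199--209.

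\bibitem{FHPV} A.~Fuster, S.~Heefer, C.~Pfeifer, N.~Voicu, On the non metrizability of Berwald Finsler spacetimes, Universe 6 (2020), 64; arXiv:2003.02300.

\bibitem{FPP} A.~Fuster, C.~Pabst, C.~Pfeifer, Berwald spacetimes and very special relativity, Phys. Rev. D 98 (2018), 084062.

\bibitem{Heefer} S.~Heefer, Berwald $m$-Kropina spaces of arbitrary signature: metrizability and Ricci-flatness, arXiv:2407.00094.

\bibitem{HPVF} S.~Heefer, C.~Pfeifer, J.~van Voorthuizen, A.~Fuster, On the metrizability of $m$-Kropina spaces with closed null 1-form, arXiv:2210.02718.

\bibitem{Helg} S.~Helgason, Differential geometry, Lie groups, and symmetric spaces, Academic Press, 1978.

\bibitem{JS} M.A.~Javaloyes, M.~S\'anchez, On the definition and examples of cones and Finsler spacetimes, RACSAM 114 (2020), 30.

\bibitem{Min} E.~Minguzzi, Light cones in Finsler spacetime, Comm. Math. Phys. 334 (2015), 1529--1551.

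\bibitem{Simons} J.~Simons, On the transitivity of holonomy systems, Ann. of Math. 76 (1962), 213--234.

\bibitem{SM} E.~Soci\'e-M\'ethou, Caract\'erisation des ellipso\"{\i}des par leurs groupes d'automorphismes, Ann. Sci. \'Ecole Norm. Sup. (4) 35 (2002), 537--548.

\bibitem{Szabo} Z.I.~Szab\'o, Positive definite Berwald spaces, Tensor (N.S.) 35 (1981), 25--39.

\bibitem{VE} N.~Voicu, S.G.~Elgendi, Metrizability of ${\rm SO}(3)$-invariant connections: Riemann versus Finsler, arXiv:2404.02980.

\bibitem{Walker} A.G.~Walker, Canonical form for a Riemannian space with a parallel field of null planes, Quart. J. Math. Oxford (2) 1 (1950), 69--79.

\end{thebibliography}

\end{document}
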